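# The Brotherston–Simpson Conjecture up to Definitional Extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brotherston and Simpson conjectured that LKID, their calculus for proofs by induction, has the same theorems as CLKID$^\omega$, their cyclic calculus for infinite descent. Berardi and Tatsuta refuted the conjecture, but their counterexample has an inductive proof once an order predicate is defined and zero is assumed not to be a successor. This leaves open whether infinite descent remains stronger when inductive proofs may introduce auxiliary definitions. We settle this question. Every CLKID$^\omega$-theorem is provable in LKID after a definitional extension, consisting of explicit definitions followed by ordinary productions. No arithmetic, order or infinity assumption is needed. The explicit definitions cannot be omitted: we exhibit a sequent with a cut-free cyclic proof that stays unprovable in LKID whatever productions are added for new predicates. Productions alone do suffice if no cycle of the proof introduces a fresh inductive hypothesis.

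## 1 Introduction

### 1.1 Inductive Definitions

In Martin-Löf's format [12], an inductive predicate is specified by *productions*, each deriving one atom from finitely many others. For instance, the vertices of a graph from which $0$ can be reached are given by
$$R(0)\leftarrow\ ,\qquad R(x)\leftarrow E(x,y),\,R(y).\tag{1}$$
Natural numbers, lists and trees are defined in the same way. In the terminology of Van den Eede [17], productions correspond to the positive definitions of the logic FO(ID).

An argument about such predicates often introduces notions that do not occur in its conclusion. Defining them adds no assumption about the structure under study. It can nevertheless add deductive strength, because each new inductive predicate brings its own induction principle.

### 1.2 Induction and Infinite Descent

Brotherston and Simpson [5] showed that every LKID-theorem is a CLKID$^\omega$-theorem, and conjectured the converse. Berardi and Tatsuta [3] disproved it with their 2-Hydra statement. Van den Eede [17] extends the cyclic calculus to non-monotone definitions and notes that the same example separates induction from descent there.

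However, 2-Hydra is provable in LKID from an inductively defined order and the axiom that zero is not a successor [3, Theorem 3.7]. It therefore does not show that descent exceeds induction when definitions are freely available. Cohen and Rowe [6] make a similar observation for transitive closure logic.

The known equivalence results assume a supply of ranks. Simpson [15], Berardi and Tatsuta [2], Das and Melgaard [7], and Leigh and Wehr [11] work over arithmetic. Sprenger and Dam [16] use ordinal variables. Grotenhuis and Otten [9] use sorts equipped with a well-founded order. A first-order structure need not provide any of these. One might try to compare atoms by the stage at which they are derived [14], but the usual definition of that comparison quantifies universally over the ways to derive an atom, which a production cannot do.

### 1.3 Contributions

We determine how the two calculi compare when auxiliary definitions are allowed.

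- Every CLKID$^\omega$-theorem is an LKID-theorem in a definitional extension (Theorem 5). This holds for every signature and every set of productions.
- Productions alone suffice for cyclic proofs whose cycles introduce no fresh inductive atoms (Theorem 7).
- In general, productions alone do not suffice. One sequent about (1) refutes the conjecture for all sets of auxiliary productions simultaneously (Theorem 9).

The main new idea replaces the stage order by a coarser preorder, in which one fact is below another if it can be substituted for it in the auxiliary predicates. Induction proves that this preorder is total and well-founded on definable sets.

### 1.4 Overview

Sections 2 and 3 recall the logic and the calculi. Section 4 states the equivalence theorem, and Section 5 treats extensions by productions alone. Section 6 lists remaining questions. The appendices contain the full proofs.

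## 2 First-Order Logic with Inductive Definitions

### 2.1 Syntax

We work in classical first-order logic with equality. The predicate symbols of a signature $\Sigma$ are *ordinary* or *inductive*, and finitely many are inductive. A *production* is an expression $P(\bar t)\leftarrow A_1,\dots,A_n$, where $P$ is inductive and each premise $A_i$ is a predicate symbol applied to terms. Throughout, $\Phi$ is a finite set of productions over $\Sigma$.

**Definition 1.** A *definitional extension* of $\Phi$ is a pair $(\Theta,\Psi)$ of finite sets such that:

- $\Theta$ consists of sentences $\forall\bar x\,(G(\bar x)\leftrightarrow\varphi(\bar x))$, where the $G$ are distinct new ordinary predicate symbols and the $\varphi$ are $\Sigma$-formulae;
- $\Psi$ consists of productions whose heads have new inductive predicate symbols. Their premises may use both old and new symbols.

The extension is *pure* if $\Theta=\emptyset$. A sequent $\Gamma\vdash\Delta$ is *provable in the extension* if $\Theta,\Gamma\vdash\Delta$ is provable with the productions $\Phi\cup\Psi$.

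### 2.2 Standard and Henkin Semantics

A tuple of relations, one for each inductive predicate, is *closed* if it satisfies all productions read as implications. A *standard model* interprets the inductive predicates by the least closed tuple. Each standard model of $\Phi$, finite or infinite, has exactly one expansion to a standard model of $\Phi\cup\Psi$ satisfying $\Theta$.

In a *Henkin model*, the inductive predicates form a closed tuple that is contained in every closed tuple of definable relations. *Definable* always means first-order definable with parameters in the full signature. This is the notion of [5] for the least Henkin class; see [3, Section 2].

Henkin models satisfy *inversion*: every true inductive atom is the head of an instance of a production with true premises. Indeed, the atoms with this property form a closed definable tuple.

Fix a Henkin model of $\Phi$ or of an extension $\Phi\cup\Psi$. A *fact* is a pair $(P,\bar a)$ of an inductive predicate of $\Sigma$ and a tuple of elements of the right length. Let $T$ be the set of true facts. A *support* of a fact $p$ is the tuple of inductive premises of an instance of a production that has head $p$ and only true premises. A support may be empty. For $X\subseteq T$, put
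$$F(X)=\{p\in T: p\text{ has a support with all entries in }X\}.$$

A relation on facts is definable if it is definable for each choice of predicate symbols. There are finitely many such choices, so quantification over facts and over supports is first-order. We have $F(T)=T$, and
$$\text{if }X\subseteq T\text{ is definable and }F(X)\subseteq X,\text{ then }X=T.\tag{Ind}$$

## 3 The Inductive and the Cyclic Calculus

Both calculi of [5] extend LK with equality, substitution and a right rule for each production. LKID has induction rules, and its proofs are finite trees. We need only the following property of it.

**Theorem 2 (Brotherston and Simpson [5]).** A sequent is provable in LKID if and only if it holds in all Henkin models.

CLKID$^\omega$ replaces induction by a rule (case). This rule derives $\Gamma,P(\bar u)\vdash\Delta$ from one premise $\Gamma,\bar u=\bar t,A_1,\dots,A_n\vdash\Delta$ for each production $P(\bar t)\leftarrow A_1,\dots,A_n$, written with fresh variables.

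**Definition 3.** A *trace graph* is a finite directed multigraph in which every node $v$ has a finite set $A_v$ of *positions*. Each edge $v\to w$ carries finitely many *arcs* $a\to b$, with $a\in A_v$ and $b\in A_w$. Each arc is *plain* or *strict*.

A *trace* along a path is a sequence of consecutive arcs, one from each edge. The *trace condition* requires every infinite path to have a tail carrying a trace with infinitely many strict arcs.

A cyclic pre-proof is a finite rooted graph of rule instances, with edges from conclusions to premises. The positions of a node are the inductive atoms in its antecedent. The arcs are as follows.

- Substitution by $\vartheta$ has plain arcs $a\vartheta\to a$.
- The left equality rule for $t=u$ has plain arcs $a[t/x,u/y]\to a[u/x,t/y]$.
- Every other rule has a plain arc $a\to a$ for each position common to the conclusion and the premise.
- The rule (case) also has strict arcs from its principal atom, written $a^*$, to the inductive atoms among $A_1,\dots,A_n$.

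A CLKID$^\omega$-*proof* is a pre-proof satisfying the trace condition.

Write $a^\rho$ for the fact denoted by the atom $a$ under a valuation $\rho$. Given $\bar p\in T^{A_v}$, call $\bar y$ *admissible* for $\bar p$ if either $v$ is a (case) node and $\bar y$ is a support of $p_{a^*}$, or $v$ is another node and $\bar y$ is empty. The following is the usual local soundness property.

**Lemma 4.** In a Henkin model, let $\rho$ falsify the sequent at $v$, and let $\bar y$ be admissible for $(a^\rho)_{a\in A_v}$. Then there are an edge $v\to w$ and a valuation $\rho'$ falsifying $w$ such that:

- $b^{\rho'}=a^\rho$ for each plain arc $a\to b$;
- $b^{\rho'}$ is an entry of $\bar y$ for each strict arc $a\to b$.

*Proof.* For (case), take the premise of the production that yields $\bar y$, and give the fresh variables their values in that instance. For substitution, compose $\rho$ with the substitution. For an eigenvariable rule, give the eigenvariable a suitable value; it occurs in no atom of $A_v$. For every other rule, $\rho$ itself falsifies a premise. ∎

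## 4 Equivalence up to Definitional Extension

**Theorem 5 (Equivalence).** From a CLKID$^\omega$-proof of a sequent $\mathcal S$, one can compute a definitional extension in which $\mathcal S$ is provable in LKID.

The antecedent of $\mathcal S$ is arbitrary, so the theorem holds over any first-order theory. Since LKID is contained in CLKID$^\omega$ [5], we obtain the conjecture in the following form.

**Corollary 6.** A sequent is provable in CLKID$^\omega$ after finitely many successive definitional extensions if and only if it is provable in LKID after finitely many successive definitional extensions.

The proof of Theorem 5 is in Appendices A and B. It has four steps.

- We describe the termination of the cyclic proof by inductive predicates, in the spirit of the domain predicates of Bove and Capretta [4]. An atom that enters the antecedent without a predecessor would require a universal quantifier. We give it the value of a parameter $c$ instead.
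- We order the true facts by substitutability in these predicates. In every Henkin model, each nonempty definable set of true facts then has a least element.
- If there is no greatest fact, every fact has a strictly smaller support. The preorder can then replace the ordinals in the soundness argument for cyclic proofs.
- If there is a greatest fact, we take it for $c$ and show that it does the work of the missing universal quantifiers.

## 5 Pure Extensions

Call a cyclic proof *hereditary* if, for every edge $v\to w$ lying on a cycle, each position of $w$ has an incoming arc. Hereditary proofs may copy, permute and discard inductive atoms freely.

**Theorem 7.** The conclusion of a hereditary CLKID$^\omega$-proof is provable in LKID in a pure extension.

The proof is in Appendix B.5. The next example shows that the hypothesis cannot be dropped.

**Example 8.** Take the productions (1) and a further ordinary predicate $C$ of arity four. Abbreviate $\exists z\,(z\ne0\land C(z,r,p,n))$ by $\mathit{Run}(r,p,n)$. Let $H_1$ and $H_2$ be the universal closures of
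$$\mathit{Run}(r,p,n)\to p\ne0\land n\ne0$$
and
$$\begin{aligned}&\mathit{Run}(r,p,n)\land E(p,p')\land E(n,n')\\&\qquad\to\mathit{Run}(r,p',n')\lor\mathit{Run}(r,r,n')\lor\exists m\,(R(m)\land\mathit{Run}(p',p',m)).\end{aligned}$$
Informally, a pointer $p$ walks toward $0$ from a checkpoint $r$ while a counter $n$ runs down. The pointer may advance, return to the checkpoint, or set a new checkpoint and receive a new counter. Consider the sequent
$$\mathcal S_0:\qquad H_1,\,H_2,\,\mathit{Run}(r,p,n),\,R(r),\,R(p),\,R(n)\vdash\ .$$

To prove it cyclically, apply (case) to $R(p)$ and $R(n)$. The cases $p=0$ and $n=0$ are closed by $H_1$. In the remaining case, the equality rules leave us with $E(p,p')$, $R(p')$, $E(n,n')$ and $R(n')$. Decompose $H_2$ and weaken. This gives the substitution instances of $\mathcal S_0$ at
$$(r,p',n'),\qquad(r,r,n'),\qquad(p',p',m),$$
and hence three cycles through the root.

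If a path takes the third cycle finitely often, the trace through $R(n)$ progresses infinitely often on a tail. Otherwise, observe that the third cycle connects $R(p)$, with progress, to both $R(r)$ and $R(p)$. If the second cycle is not taken before the next use of the third, continue along $R(p)$. If it is, continue along $R(r)$, and pass to $R(p)$ at the last such use of the second cycle. Thus the trace condition holds.

**Theorem 9 (Separation).** The sequent $\mathcal S_0$ has a cut-free CLKID$^\omega$-proof, but it is not provable in LKID in any pure extension of (1).

Appendix C constructs one structure that expands to a Henkin countermodel for every pure extension. It contains an infinite run, yet no first-order formula can tell that a given element fails to reach $0$.

## 6 Conclusion

For Martin-Löf's productions, cyclic proofs establish nothing beyond induction combined with definitions. Both kinds of definition are needed. Explicit definitions alone can be eliminated from proofs, so they do not overcome the counterexample of [3]. Productions alone do not overcome Example 8.

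Three questions remain open.

- Theorem 5 obtains the inductive proof through Henkin completeness. We have not bounded its size or compared its computational content with that of the cyclic proof.
- Our totality argument is classical. Does the theorem hold for the intuitionistic calculi?
- For non-monotone definitions there is a further obstacle: the inductive calculus considered in [17] is sound for the stable semantics, whereas the cyclic calculus is not. Which induction principle closes this gap?

## References

1. A. M. Ben-Amram. Size-change termination, monotonicity constraints and ranking functions. *Log. Methods Comput. Sci.* 6(3), 2010.
2. S. Berardi and M. Tatsuta. Equivalence of inductive definitions and cyclic proofs under arithmetic. *LICS*, 2017.
3. S. Berardi and M. Tatsuta. Explicit induction is not equivalent to cyclic proofs for classical logic with inductive definitions. *Log. Methods Comput. Sci.* 15(3), 2019.
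4. A. Bove and V. Capretta. Modelling general recursion in type theory. *Math. Struct. Comput. Sci.* 15(4), 2005.
5. J. Brotherston and A. Simpson. Sequent calculi for induction and infinite descent. *J. Log. Comput.* 21(6), 2011.
6. L. Cohen and R. N. S. Rowe. Infinitary and cyclic proof systems for transitive closure logic. arXiv:1802.00756.
7. A. Das and L. Melgaard. Cyclic proofs for arithmetical inductive definitions. arXiv:2306.08535.
8. R. Fagin, L. Stockmeyer and M. Vardi. On monadic NP vs. monadic co-NP. *Inf. Comput.* 120(1), 1995.
9. L. Grotenhuis and D. Otten. A direct translation from abstract cyclic proofs to inductive proofs. arXiv:2602.12054.
10. C. S. Lee. Ranking functions for size-change termination. *ACM Trans. Program. Lang. Syst.* 31(3), 2009.
11. G. E. Leigh and D. Wehr. Unravelling cyclic first-order arithmetic. arXiv:2507.20865.
12. P. Martin-Löf. Hauptsatz for the intuitionistic theory of iterated inductive definitions. *Second Scandinavian Logic Symposium*, 1971.
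13. S. Miyano and T. Hayashi. Alternating finite automata on ω-words. *Theor. Comput. Sci.* 32, 1984.
14. Y. N. Moschovakis. *Elementary Induction on Abstract Structures.* North-Holland, 1974.
15. A. Simpson. Cyclic arithmetic is equivalent to Peano arithmetic. *FoSSaCS*, 2017.
16. C. Sprenger and M. Dam. On the structure of inductive reasoning: circular and tree-shaped proofs in the μ-calculus. *FoSSaCS*, 2003.
17. R. Van den Eede. An infinitary and a cyclic sequent calculus for non-monotone inductive definitions. arXiv:2609.26337.

## A Ordering the True Facts

We work in a Henkin model, with $T$ and $F$ as in Section 2.2. For a preorder $\preceq$ on $T$, write $\prec$ for its strict part and $\approx$ for its equivalence. Put
$${\downarrow}p=\{q:q\preceq p\},\qquad{\Downarrow}p=\{q:q\prec p\},\qquad{\downarrow}\bar y=\bigcup_i{\downarrow}y_i.$$

**Definition 10.** A definable preorder on $T$ is *compatible* if, for all $p,p'\in T$: whenever $p'\in F({\downarrow}\bar y)$ for every support $\bar y$ of $p$, we have $p'\preceq p$.

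The next proof borrows its pattern from the stage comparison theorem [14] and the Bourbaki–Witt argument. It does not require $\preceq$ to be inductively defined.

**Lemma 11.** Let $\preceq$ be compatible.

1. The preorder is total, and every nonempty definable subset of $T$ has a least element.
2. For every $p\in T$ there is a $p^*\approx p$ with $p^*\in F({\Downarrow}p)$.
3. If $T$ has no greatest element, then $p\in F({\Downarrow}p)$ for every $p\in T$.

*Proof.* Call $p$ *regular* if it is comparable with every member of $T$ and $F({\Downarrow}p)\subseteq{\downarrow}p$. Regularity is invariant under $\approx$. Let $W$ be the definable set of those $p$ for which every $q\preceq p$ is regular. We first show $F(W)\subseteq W$.

Let $p$ have a support $\bar y$ in $W$, and put $U={\downarrow}\bar y\subseteq W$. We may assume $p\notin U$. The entries of $\bar y$ are comparable, so either $U=\emptyset$ or $U={\downarrow}z$ for a regular $z$. We claim that
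$$F(U)\subseteq{\downarrow}q\qquad\text{for every }q\in T\setminus U.\tag{2}$$
Let $\bar y'$ be a support of $q$. If $U={\downarrow}z$, the entries of $\bar y'$ cannot all be strictly below $z$, since then $q\in F({\Downarrow}z)\subseteq U$. As $z$ is comparable with them, $U\subseteq{\downarrow}\bar y'$. This inclusion also holds if $U=\emptyset$. So $F(U)\subseteq F({\downarrow}\bar y')$ for every support $\bar y'$ of $q$, and compatibility gives (2).

By (2), $p$ is below every fact outside $U$. It is strictly above every fact in $U$: if $U={\downarrow}z$, then $p$ is comparable with $z$ and $p\not\preceq z$. Hence $p$ is comparable with all facts, and ${\Downarrow}p=U$. Taking $q=p$ in (2) shows that $p$ is regular. Every $q\preceq p$ lies in $U$ or is equivalent to $p$, so $p\in W$. By (Ind), all true facts are regular.

*Part 1.* Totality follows. Let $Y\ne\emptyset$ be definable, and let $L$ be its set of lower bounds. Suppose $L\cap Y=\emptyset$. For each $y\in Y$ we then have $L\subseteq{\Downarrow}y$, and so $F(L)\subseteq{\downarrow}y$. Thus $F(L)\subseteq L$ and $L=T$, a contradiction.

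*Part 2.* Since ${\Downarrow}p\ne T$, (Ind) gives some $p^*\in F({\Downarrow}p)\setminus{\Downarrow}p$. Regularity gives $p^*\preceq p$, so $p^*\approx p$.

*Part 3.* If $p\notin F({\Downarrow}p)$, then ${\downarrow}p\subseteq{\downarrow}\bar y$ for every support $\bar y$ of $p$. Compatibility gives $F({\downarrow}p)\subseteq{\downarrow}p$. By (Ind), $p$ is greatest. ∎

A *configuration* of a trace graph is a pair $(s,\bar p)$ of a node $s$ and a tuple $\bar p\in T^{A_s}$. It *descends to* $(t,\bar q)$ along an edge $s\to t$ if $q_b\preceq p_a$ for each plain arc $a\to b$ and $q_b\prec p_a$ for each strict one. A set of configurations is *endless* if every member descends to a member.

The next lemma is known in essence [1, 9, 10, 16]. We give a short proof using the breakpoint construction of [13]. An argument is needed because a Henkin model may contain undefinable infinite descending chains.

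**Lemma 12.** Let $\preceq$ be compatible. If a trace graph satisfies the trace condition, then every definable endless set of its configurations is empty.

*Proof.* We use induction on the largest number $k$ of positions at a node. Suppose $B$ is nonempty, definable and endless. Then the graph has an infinite path, so $k\ge1$.

*Step 1: fixing one value.* Form a graph on the pairs $(s,S)$ with $S\subseteq A_s$. For an edge $e:s\to t$, let $e[S]$ be the set of targets of its arcs from $S$. Let $e$ lead from $(s,S)$ to $(t,e[S])$ if $e[S]\ne\emptyset$. Otherwise let it lead to $(t,A_t)$, and call this a *restart*.

An infinite path has finitely many restarts. Indeed, if a restart occurs after an infinite trace has begun, $S$ contains the current position of that trace from then on. Hence no restart lies on a cycle.

Call $(s,S)$ *occupied* if $B$ has a member at $s$. Among the strongly connected components containing an occupied pair, choose a component $K$ from which no other is reachable. Suppose $(s,S)\in K$, and $(s,\bar p)\in B$ descends along $e$ to $(t,\bar q)\in B$. Then $e$ leads to an occupied pair $(t,S')$, which lies in $K$. This edge is on a cycle, so it is not a restart. Therefore $S\ne\emptyset$ and
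$$\max_{b\in S'}q_b\preceq\max_{a\in S}p_a.$$

By Lemma 11, these maxima have a least value $\theta$ as $(s,S)$ ranges over $K$ and $(s,\bar p)$ over $B$. Let $B^*$ consist of the $(s,\bar p)\in B$ with $\max_{a\in S}p_a\approx\theta$ for some $(s,S)\in K$. Then $B^*$ is nonempty, definable and endless, and each member has an entry equivalent to $\theta$.

*Step 2: removing that value.* Form a new trace graph. Its nodes are the pairs $(s,\sigma)$, where $\sigma:A_s\to\{-1,0,1\}$ takes the value $0$ at least once. Its positions are those of nonzero sign, so each node has fewer than $k$.

An edge $s\to t$ gives an edge $(s,\sigma)\to(t,\sigma')$ if $\sigma'(b)\le\sigma(a)$ for all its arcs $a\to b$, and no strict arc joins two positions of sign $0$. We retain the arcs between positions of nonzero sign.

Along an infinite path of the new graph, an infinitely progressing trace of the old graph has eventually constant sign. That sign is not $0$, so the new graph satisfies the trace condition.

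Give each entry of a member of $B^*$ the sign of its comparison with $\theta$, and delete the entries of sign $0$. The result is a nonempty definable endless set for the new graph. This contradicts the induction hypothesis. ∎

## B Equivalence Proof

Fix a cyclic proof $\Pi$, and let $k$ be the largest number of positions at one of its nodes.

### B.1 Levels

We first record the order in which positions were introduced.

A *state* is a pair $s=(v,\ell)$, where $v$ is a node of $\Pi$ and $\ell$ is a partial function from $A_v$ onto a set $\{1,\dots,d\}$, with $d\ge0$. We call $\ell(a)$ the *level* of $a$, and $d(s)=d\le k$ the *depth* of $s$. The positions of $s$ are $A_s=\operatorname{dom}\ell$. The state is *complete* if $\ell$ is total, and *open* otherwise.

The states form a trace graph with the following edges.

- An open state $s$ has one edge. It leads to the complete state $s^+$ that gives level $d(s)+1$ to all remaining members of $A_v$. Its arcs are the plain arcs $a\to a$ for $a\in A_s$.
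- A complete state $(v,\ell)$ has one edge for each edge $v\to w$ of $\Pi$. For $b\in A_w$, let $\mu(b)$ be the least level of the source of an arc into $b$, if there is such an arc. Let $d'\ge0$ be largest such that $1,\dots,d'$ are all values of $\mu$. Let $\ell'$ be the restriction of $\mu$ to those $b$ with $\mu(b)\le d'$. The edge leads to $(w,\ell')$, and retains the arcs $a\to b$ with $b\in\operatorname{dom}\ell'$ and $\ell(a)=\ell'(b)$.

All arcs preserve levels. An edge from a complete state does not increase the depth, and every position of its target has an incoming arc.

**Lemma 13.** The graph of states satisfies the trace condition.

*Proof.* The complete states on an infinite path lie over an infinite path of $\Pi$. Take an infinitely progressing trace on a tail of the latter, with positions $a_n$. Let $\lambda_n$ be the level of $a_n$ in the corresponding complete state.

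At each step, $\mu(a_{n+1})\le\lambda_n$. If $\mu(a_{n+1})\le d'$, then $\lambda_{n+1}=\mu(a_{n+1})$. Otherwise $\lambda_{n+1}=d'+1<\mu(a_{n+1})$, since $d'+1$ is not a value of $\mu$.

So $(\lambda_n)$ is nonincreasing. Once it is constant, only the first case occurs, and all arcs of the trace are retained. The edges from open states continue the trace by plain arcs. ∎

### B.2 The Extension

All fact variables below range over $T$. For $s=(v,\ell)$ and $\bar p\in T^{A_s}$, define
$$G_s(\bar p)\iff\text{no valuation }\rho\text{ falsifying }v\text{ has }a^\rho=p_a\text{ for all }a\in A_s.$$
For each choice of predicate symbols in $\bar p$, this is a $\Sigma$-formula. These explicit definitions form $\Theta$.

Let $e:s\to t$ be an edge from a complete state, and let $\bar y$ be a tuple of facts. Let $\alpha$ assign an index of $\bar y$ to each strict arc of $e$. Let $\beta$ assign to each $b\in A_t$ an arc of $e$ into $b$. Define $\bar p[e,\bar y,\alpha,\beta]\in T^{A_t}$ to have at position $b$ the entry
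$$\begin{cases}p_a&\text{if }\beta(b)\text{ is a plain arc }a\to b,\\ y_{\alpha(\beta(b))}&\text{if }\beta(b)\text{ is strict.}\end{cases}$$

For a family of relations $Z=(Z_t)_t$, let $\mathrm{Step}_s(Z,\bar p)$ be the following statement:

> There is a $\bar y$ admissible for $\bar p$ such that, for every edge $e:s\to t$ and every $\alpha$, there is a $\beta$ with $Z_t(\bar p[e,\bar y,\alpha,\beta])$.

For open $s$, let $\bar p^\frown c$ be the extension of $\bar p$ to $A_{s^+}$ that puts $c$ in all new positions. For $0\le j\le k+1$, we define relations $Q^j_s(c,\bar p)$ inductively:
$$\begin{array}{lll}
\text{(Q1)}&Q^j_s(c,\bar p)\leftarrow G_s(\bar p)&\text{if }d(s)<j;\\[2pt]
\text{(Q2)}&Q^j_s(c,\bar p)\leftarrow Q^j_{s^+}(c,\bar p^\frown c)&\text{if }d(s)\ge j\text{ and }s\text{ is open};\\[2pt]
\text{(Q3)}&Q^j_s(c,\bar p)\leftarrow\mathrm{Step}_s(Q^j(c,\cdot),\bar p)&\text{if }d(s)\ge j\text{ and }s\text{ is complete}.
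\end{array}$$

These clauses amount to a finite set $\Psi$ of productions. Use one new predicate symbol for each $j$, each $s$, and each choice of predicate symbols for $c$ and $\bar p$. Add premises saying that these facts are true.

In (Q3), the variables $e,\alpha,\beta$ range over finite sets. Write one production for each choice of a production of $\Phi$ for $p_{a^*}$ and each function $(e,\alpha)\mapsto\beta$. The arguments of $p_{a^*}$ become the terms in the head of the chosen production, whose premises are included together with the required $Q^j$-atoms. At a node other than (case), only the function is chosen.

The extension $(\Theta,\Psi)$ is computable from $\Pi$. From now on, fix a Henkin model of $\Phi\cup\Psi$ satisfying $\Theta$. By inversion,
$$Q^j_s(c,\bar p)\iff G_s(\bar p)\qquad\text{whenever }d(s)<j.\tag{3}$$

**Lemma 14.**

1. If $s$ is open and $G_{s^+}$ holds of every extension of $\bar p$, then $G_s(\bar p)$.
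2. If $s$ is complete and $\mathrm{Step}_s(G,\bar p)$ holds, then $G_s(\bar p)$.

*Proof.* Part 1 holds because a falsifying valuation makes every antecedent atom true.

For part 2, let $\bar y$ witness the hypothesis. Suppose $\rho$ falsifies the node of $s$ and gives its positions the values $\bar p$. Lemma 4 supplies an edge of $\Pi$, hence an edge $e:s\to t$, and a falsifying valuation $\rho'$.

For each strict arc into $b$, let $\alpha$ select an entry of $\bar y$ equal to $b^{\rho'}$. Then $\bar p[e,\bar y,\alpha,\beta]=(b^{\rho'})_{b\in A_t}$ for every $\beta$. So $G_t$ fails for every $\beta$, a contradiction. ∎

### B.3 The Substitution Preorder

Define $p'\preceq p$ to mean that
$$Q^j_s(c,\bar p[a:=p])\ \Longrightarrow\ Q^j_s(c,\bar p[a:=p'])$$
for all $j,s,c,\bar p$ and all positions $a\in A_s$ of level at least $j$. This is a definable preorder on $T$.

The restriction on levels ensures that a substituted entry never reaches a premise $G_s$. Arcs preserve levels, and (Q1) applies only when no position has level at least $j$.

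**Lemma 15.** The preorder $\preceq$ is compatible.

*Proof.* Suppose $p'\in F({\downarrow}\bar y)$ for every support $\bar y$ of $p$. Fix $j$. A *variant* of a tuple is obtained by changing some entries equal to $p$, at positions of level at least $j$, into $p'$.

Let $I_s(c,\bar p)$ say that $Q^j_s(c,\bar q)$ holds for all variants $\bar q$ of $\bar p$. We show that the definable family $I$ is closed under the clauses for $Q^j$. Induction then gives $Q^j\subseteq I$. As $j$ is arbitrary, this proves $p'\preceq p$.

In (Q1), a tuple is its own only variant. In (Q2), if $\bar q$ is a variant of $\bar p$, then $\bar q^\frown c$ is a variant of $\bar p^\frown c$.

For (Q3), let $\bar y$ witness $\mathrm{Step}_s(I(c,\cdot),\bar p)$, and let $\bar q$ be a variant of $\bar p$. Because arcs preserve levels, $\bar q[e,\bar y,\alpha,\beta]$ is always a variant of $\bar p[e,\bar y,\alpha,\beta]$. Hence
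$$\text{for all }e:s\to t\text{ and }\alpha\text{, there is a }\beta\text{ with }Q^j_t(c,\bar q[e,\bar y,\alpha,\beta]).\tag{4}$$
If $\bar y$ is admissible for $\bar q$, then (Q3) gives $Q^j_s(c,\bar q)$.

Otherwise, the entry at the principal position $a^*$ was changed from $p$ to $p'$. Thus $a^*$, and with it every target of a strict arc, has level at least $j$. Choose a support $\bar y'$ of $p'$ within ${\downarrow}\bar y$.

Given $e:s\to t$ and an assignment $\alpha'$ for $\bar y'$, choose $\alpha$ such that $y'_{\alpha'(\gamma)}\preceq y_{\alpha(\gamma)}$ for each strict arc $\gamma$. Take $\beta$ from (4). By the definition of $\preceq$, we may replace the entries taken from $\bar y$ one at a time. This gives $Q^j_t(c,\bar q[e,\bar y',\alpha',\beta])$. So $\bar y'$ witnesses the premise of (Q3) for $\bar q$. ∎

**Lemma 16.** $Q^0_s(c,\bar p)$ holds for all $s$, $c$ and $\bar p$.

*Proof.* Fix $c$, and let $B$ be the definable set of configurations $(s,\bar p)$ at which $Q^0_s(c,\bar p)$ fails. By Lemmas 12, 13 and 15, it suffices to show that $B$ is endless.

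Let $(s,\bar p)\in B$. If $s$ is open, this configuration descends to $(s^+,\bar p^\frown c)$, which belongs to $B$ by (Q2).

Suppose $s$ is complete. At a (case) node, Lemma 11(2) gives a fact equivalent to $p_{a^*}$ with a support $\bar y$ strictly below it. Let $\bar q$ result from putting this fact at $a^*$. At any other node, let $\bar q=\bar p$ and let $\bar y$ be empty. In both cases $(s,\bar q)\in B$, by the definition of $\preceq$.

By (Q3), there are $e:s\to t$ and $\alpha$ such that $(t,\bar q[e,\bar y,\alpha,\beta])\in B$ for every $\beta$. Choose each $\beta(b)$ so that the entry at $b$ is least among the finitely many candidates. Then the inequality for every arc of $e$ holds. So $(s,\bar q)$ descends to this member of $B$. The entries of $\bar p$ are equivalent to those of $\bar q$, so $(s,\bar p)$ descends to it as well. ∎

**Lemma 17.** Let $c$ be a greatest element of $T$. For $0\le j\le k$ and all $s,\bar p$, the statement $Q^j_s(c,\bar p)$ implies $Q^{j+1}_s(c,\bar p)$.

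*Proof.* We use downward induction on $j$. The clauses never change the parameter $c$. So it suffices to show that the family $Q^{j+1}(c,\cdot)$ is closed under the clauses for $Q^j(c,\cdot)$.

If $d(s)\ne j$, the two families have the same clause at $s$. Suppose $d(s)=j$. By (3), we must derive $G_s(\bar p)$.

If $s$ is complete, its successors have depth at most $j$. By (3), the premise is then $\mathrm{Step}_s(G,\bar p)$, and Lemma 14(2) applies.

If $s$ is open, then $j<k$, and the premise is $Q^{j+1}_{s^+}(c,\bar p^\frown c)$. The new positions have level $j+1$ and hold the greatest fact. By the definition of $\preceq$, we obtain $Q^{j+1}_{s^+}(c,\bar q)$ for every extension $\bar q$ of $\bar p$. The induction hypothesis gives $Q^{j+2}_{s^+}(c,\bar q)$, which is $G_{s^+}(\bar q)$ by (3). Lemma 14(1) now applies. ∎

### B.4 Proof of Theorem 5

By Theorem 2, it suffices to show that the root sequent of $\Pi$ holds in the fixed model.

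Suppose first that $T$ has no greatest element. This includes the case $T=\emptyset$. Consider the configurations $(v,(a^\rho)_{a\in A_v})$ of $\Pi$ for which $\rho$ falsifies $v$. They form a definable set. By Lemma 11(3), every principal fact has a support strictly below it, so Lemma 4 shows that this set is endless. By Lemma 12, it is empty.

Now suppose $c$ is a greatest element. Let $s$ be the state consisting of the root and the empty level function. Lemmas 16 and 17 show that $Q^{k+1}_s(c,\cdot)$ holds of the empty tuple. By (3), so does $G_s$. This says that no valuation falsifies the root. ∎

### B.5 Proof of Theorem 7

Let $\Pi$ be hereditary. Build the graph of states using only the edges of $\Pi$ that lie on cycles, and introduce only the predicates $Q^0$. Clause (Q1) does not occur, so this is a pure extension.

Fix a Henkin model of it, and define $\preceq$ using only $j=0$. Lemmas 13, 15 and 16 hold with the same proofs. If $T=\emptyset$, the first case of Section B.4 applies. Otherwise fix any $c\in T$.

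Suppose some node of $\Pi$ is falsifiable. Among the strongly connected components containing such a node, choose a component $K$ from which no other is reachable. Lemma 4 never leads out of $K$, so Lemma 14(2) holds for the complete states over $K$.

Consider the complete states over $K$ in which every position has level $1$. Since $\Pi$ is hereditary, their successors are states of the same kind. The relations $G_s$ are definable, even though they now have no names. So induction for $Q^0$ gives $Q^0_s(c,\cdot)\subseteq G_s$ at these states, taking the total relation as the invariant at all other states.

By Lemma 16, these $G_s$ hold of all tuples of true facts. Hence no node of $K$ is falsifiable, a contradiction. Theorem 2 completes the proof. ∎

## C Separation Proof

Fix a pure extension of (1). We construct a Henkin model of it in which $\mathcal S_0$ fails.

### C.1 Chain Structures

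A *chain structure* is given by a set $D$ containing $0$, a function $f:D\to D$ with $f(0)=0$, and a set of triples from $D$, called *codes*. Its universe is the disjoint union of $D$ and the set of codes. It interprets $E$ and $C$ as follows:

- $E(x,y)$ holds if $x=0$, or if $x\in D$ and $y=f(x)$;
- $C(z,r,p,n)$ holds if $z=0$, or if $z$ is the code $(r,p,n)$.

For an inductive predicate $Q$, write $Q^{\mathcal A}$ for its standard interpretation over the chain structure $\mathcal A$. These interpretations are preserved by homomorphisms of $\{0,E,C\}$-structures, by induction on derivations.

Given a tuple $\bar x$, form a tuple $\bar u$ in $D$ by replacing each code by its three components and prefixing $u_0=0$. Call $\bar x$ *grounded* if some iterate of $f$ sends every $u_i$ to $0$.

An *equation* is an expression $f^a(u_i)=f^b(u_j)$, and its *degree* is $\max(a,b)$. The *$d$-type* of $\bar x$ records which entries are codes and which equations of degree at most $d$ hold.

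For each tuple length there are finitely many $d$-types. Each is defined by one $\{0,E,C\}$-formula in all chain structures. Indeed, the codes are the nonzero first arguments of $C$, and $f(x)$ is the unique $E$-successor of $x\in D\setminus\{0\}$.

**Lemma 18.** For each inductive predicate $Q$ there is a $\{0,E,C\}$-formula $\theta_Q$ such that, for every chain structure $\mathcal A$ and every grounded tuple $\bar x$,
$$\bar x\in Q^{\mathcal A}\iff\mathcal A\models\theta_Q(\bar x).$$

*Proof.* It suffices to show that, for some $d$, membership of grounded tuples depends only on their $d$-type. Suppose otherwise. For each $d$, choose grounded tuples $\bar x_d\in Q^{\mathcal A_d}$ and $\bar x'_d\notin Q^{\mathcal A'_d}$ of the same $d$-type.

Pass to a subsequence in which the codes occupy fixed places, and each equation is eventually true or eventually false. Let $\tau$ be the set of eventually true equations. It is the same for both sequences. It contains every equation that follows, for grounded tuples, from finitely many of its members.

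*A finite subset of $\tau$ implies all of $\tau$.* Say that $i$ *vanishes* if $f^h(u_i)=u_0$ belongs to $\tau$ for some $h$. One $h$ works for all vanishing indices. If $\tau$ contains an equation between $u_i$ and $u_j$, then both indices vanish or neither does.

- If both vanish, the equation follows from the members of $\tau$ of degree at most $h$.
- If neither vanishes, all equations $f^a(u_i)=f^b(u_j)$ in $\tau$ have the same difference $a-b$. Otherwise two distinct iterates of $f$ would agree on $u_i$, which for grounded tuples makes $i$ vanish. So these equations follow from the one with least $a$.

*A homomorphism.* Consequently, some $\bar x'=\bar x'_{d'}$ satisfies all of $\tau$. Choose $N$ with $f^N(u'_i)=0$ for every $i$. Then choose $\bar x=\bar x_d$ so far along the subsequence that its true equations of degree at most $N$ all belong to $\tau$.

Define $g:\mathcal A_d\to\mathcal A'_{d'}$ as follows. Send $f^a(u_i)$ to $f^a(u'_i)$ for $a\le N$. Send the codes in $\bar x$ to the corresponding codes in $\bar x'$. Send everything else to $0$. By the choice of $\bar x$, this is well defined, with $g(0)=0$ and $g(\bar x)=\bar x'$.

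Consider a true $E$-atom or $C$-atom. If its first argument is sent to $0$, its image is true. Otherwise, that argument is $f^a(u_i)\ne0$ with $a<N$, or a code in $\bar x$, and the image is true by construction. So $g$ is a homomorphism. It follows that $\bar x'\in Q^{\mathcal A'_{d'}}$, a contradiction. ∎

### C.2 The Countermodel

We define a chain structure $\mathcal M$. The set $D$ consists of $0$ and distinct points
$$p(i,l,\varepsilon),\quad n(i,l,\varepsilon)\qquad(i\ge1,\ 0\le l\le i,\ \varepsilon\in\{0,1\}).$$
Write $r_i=p(i,0,0)$. For $l<i$, the function $f$ increases $l$ by one and changes nothing else. For $l=i$, put
$$\begin{aligned}f(p(i,i,0))&=r_{i+1},&f(p(i,i,1))&=0,\\ f(n(i,i,0))&=0,&f(n(i,i,1))&=n(i,0,0).\end{aligned}$$
The codes are the triples $(r_i,p(i,l,\varepsilon),n(i,l,\varepsilon))$. The points and codes with indices $i,l$ form *row $l$ of block $i$*.

In $\mathcal M$, the formula $\mathit{Run}$ holds of exactly the triples that are codes. The next lemma uses the edge-switching method familiar from proofs that connectivity is not definable [8].

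**Lemma 19.** For every tuple $\bar x$ in $\mathcal M$ and every $\{0,E,C\}$-formula $\chi$, there is a chain structure $\mathcal M'$ on the same universe in which $\bar x$ is grounded and
$$\mathcal M\models\chi(\bar x)\iff\mathcal M'\models\chi(\bar x).$$

*Proof.* For $1\le l\le i-2$, obtain $\mathcal M_i^l$ from $\mathcal M$ by making $f$ flip $\varepsilon$ when it passes from row $l$ to row $l+1$ of block $i$. For $l<l'$, flipping $\varepsilon$ in rows $l+1,\dots,l'$ of that block is an isomorphism between $\mathcal M_i^l$ and $\mathcal M_i^{l'}$.

Write $\equiv_q$ for agreement on formulae of quantifier rank at most $q$. We prove the following claim by induction on $q$.

> Let $I\subseteq\{1,\dots,i-1\}$ be an interval of at least $2\cdot3^q$ rows of block $i$, containing no entry of $\bar x$. If $l,l+1\in I$, then $(\mathcal M,\bar x)\equiv_q(\mathcal M_i^l,\bar x)$.

For $q=0$, the structures differ only in edges between rows that contain no entry of $\bar x$.

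For $q>0$, let an element $y$ be chosen in either structure. Some subinterval $I'\subseteq I$ of at least $2\cdot3^{q-1}$ rows avoids $y$. Take $l',l'+1\in I'$, and let $\sigma:\mathcal M_i^l\to\mathcal M_i^{l'}$ be the isomorphism above. It fixes $\bar x$ and preserves rows.

If $y$ was chosen in $\mathcal M$, answer with $\sigma^{-1}(y)$. If it was chosen in $\mathcal M_i^l$, answer with $\sigma(y)$. In both cases, the induction hypothesis for $I'$, composed with $\sigma$, gives agreement up to rank $q-1$. This proves the claim.

Now let $q$ be the quantifier rank of $\chi$. Choose $i>2\cdot3^q$ beyond all blocks that meet $\bar x$, and put $\mathcal M'=\mathcal M_i^1$. The claim gives the required equivalence.

In $\mathcal M'$, the orbit of $r_i$ reaches $p(i,i,1)$ and then $0$. The orbit of any point of an earlier block reaches $0$ or $r_i$. So $\bar x$ is grounded. ∎

### C.3 Proof of Theorem 9

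Example 8 gives the cyclic proof. Expand $\mathcal M$ by interpreting each inductive predicate $Q$ by $\theta_Q$. We check that this is a Henkin model falsifying $\mathcal S_0$.

*Closure.* Suppose a production fails when its variables have values $\bar x$. With each $Q$ replaced by $\theta_Q$, this failure is expressed by a $\{0,E,C\}$-formula. By Lemma 19, it also occurs in a chain structure $\mathcal M'$ in which $\bar x$ is grounded.

Every term is a variable or $0$, so all argument tuples in this instance are grounded. By Lemma 18, the standard interpretations over $\mathcal M'$ violate the production. This is impossible.

*Leastness.* Let $(X_Q)_Q$ be a closed tuple defined with parameters $\bar b$. We may take its defining formulae over $\{0,E,C\}$. Suppose $\theta_Q(\bar x)$ holds and $X_Q(\bar x)$ fails.

One formula in $\bar x,\bar b$ expresses these two statements together with the closure of the tuple. By Lemma 19, it holds in some $\mathcal M'$ in which $\bar x$ is grounded. By Lemma 18, $\bar x\in Q^{\mathcal M'}$. But the standard interpretations are contained in every closed tuple, a contradiction.

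*Failure of $\mathcal S_0$.* A grounded point of $D$ belongs to the standard interpretation of $R$. By Lemmas 18 and 19, $\theta_R$ therefore holds of every point of $D$ in $\mathcal M$.

The sentence $H_1$ holds because no component of a code is $0$. For $H_2$, consider the code with indices $i,l,\varepsilon$. Its components have unique $E$-successors, given by $f$.

- If $l<i$, the code in the next row witnesses the first disjunct.
- If $l=i$ and $\varepsilon=1$, the code $(r_i,r_i,n(i,0,0))$ witnesses the second.
- If $l=i$ and $\varepsilon=0$, the code $(r_{i+1},r_{i+1},n(i+1,0,0))$ witnesses the third.

Thus the antecedent of $\mathcal S_0$ holds at $(r_1,r_1,n(1,0,0))$. By Theorem 2, $\mathcal S_0$ is not provable in LKID in the given pure extension. ∎
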